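\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{ntn}[nul]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\numberwithin{equation}{nul}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\id}{id}
\newcommand{\op}{\mathit{op}}
\newcommand{\Cat}{\mathbf{Cat}_{\infty}}
\newcommand{\Cart}{\mathbf{Cat}_{\infty/S}^{\mathrm{cart}}}
\newcommand{\Cocart}{\mathbf{Cat}_{\infty/S^{\op}}^{\mathrm{cocart}}}
\newcommand{\D}{\Delta}

\title{Dual fibrations via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

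\begin{document}
\maketitle
\tableofcontents

A functor $S^{\op}\to\Cat$ can be encoded by a cartesian fibration over $S$ or by a cocartesian fibration over $S^{\op}$. Barwick, Glasman and Nardin \cite{BGN} showed how to pass directly from one encoding to the other. From a cartesian fibration $p\colon X\to S$ they build an $\infty$-category $X^{\vee}$ of spans in $X$, and they prove that $X^{\vee}\to S^{\op}$ is a cocartesian fibration with the same straightening as $p$.

The construction takes a few lines, but the known proofs need a good deal more. The original one imports Barwick's unfurling lemmas \cite{Bar}, identifies the double dual by a combinatorial argument, and then lets the base vary in order to apply To\"en's computation of the automorphisms of $\Cat$ \cite{Toen}. Haugseng, Hebestreit, Linskens and Nuiten \cite{HHLN} develop span $\infty$-categories of adequate triples as complete Segal spaces, reprove the unfurling theorem, and recover the result by identifying the fibration classified by the span functor. Lurie \cite[\S 8.6]{Ker} reaches it through a theory of conjugate fibrations and a theory of dual fibrations. Juran \cite{Jur} explains, by means of double $\infty$-categories, why the construction is an involution.

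In this note we observe that the theorem follows from the Yoneda lemma, once one knows that $X^{\vee}\to S^{\op}$ is a cocartesian fibration with the right fibers, and we give short direct proofs of these two facts. We use no general theory of spans, no double dual, no formula for unstraightening as a colimit, and no classification of the automorphisms of $\Cat$. The inputs are the straightening equivalence, which appears in the statement, and basic properties of marked simplicial sets. They are listed in Appendix \ref{sect:recall}.

The ingredients have precedents. Recovering a fibered category from the cartesian functors out of slices is classical; for $\infty$-categories see Gepner, Haugseng and Nikolaus \cite[\S 4]{GHN}. Our test objects, products of an $\infty$-category with a slice, are the building blocks of their lax colimit formula, which, as we recall it, also underlies the comparison in \cite{HHLN}. Lurie uses functors out of slices to model the conjugate fibration, and his functor from that model to cospans \cite[Tag 04F5]{Ker} is a close relative of our comparison map. The rectangles we use to fill horns are those in the Artin--Mazur codiagonal \cite{AM}, whose Kan condition was studied by Cegarra and Remedios \cite{CR}. The link between the codiagonal and spans appears in work of Liu and Zheng \cite{LZ} and of Raptis and Steimle \cite{RS}, whose results go well beyond our Pr.~\ref{prp:fibers}. What we contribute is the short route through these ideas.

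In \S\ref{sect:overview} we define the dual and state the two facts and the main theorem, Th.~\ref{thm:main}. In \S\ref{sect:comparison} we deduce the theorem. The fibers are computed in \S\ref{sect:fibers}, and the horns are filled in \S\ref{sect:horns}.

%----------------------------------------------------------------------%

\section{Overview}\label{sect:overview}

\begin{ntn} Throughout, $S$ is an $\infty$-category (that is, a quasicategory) and $p\colon X\to S$ is a cartesian fibration.

For a simplicial set $K$, let $Q(K)$ be the edgewise subdivision, given by
\[
Q(K)_r=\Mor(\D^r\star(\D^r)^{\op},K).
\]
It comes with projections $\pi\colon Q(K)\to K$ and $\rho\colon Q(K)\to K^{\op}$. These identify $Q(\D^n)$ with the full subcategory of $\D^n\times(\D^n)^{\op}$ on the pairs $ij$ with $i\leq j$. We call an edge of $Q(\D^n)$ \textbf{\emph{marked}} if it has the form $ij\to i\ell$, so that its first coordinate is constant.
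\end{ntn}

\begin{dfn}[Barwick--Glasman--Nardin]\label{dfn:dual} An $n$-simplex of $X^{\vee}$ is a commutative square
\[
\begin{tikzcd}
Q(\D^n)\ar[r,"x"]\ar[d,"\rho"']&X\ar[d,"p"]\\
(\D^n)^{\op}\ar[r,"\sigma"']&S
\end{tikzcd}
\]
in which $x$ takes marked edges to $p$-cartesian edges. The \textbf{\emph{dual}} of $p$ is the map $p^{\vee}\colon X^{\vee}\to S^{\op}$ that remembers $\sigma$. The dual of a cocartesian fibration $q$ is $q^{\vee}=((q^{\op})^{\vee})^{\op}$.
\end{dfn}

\begin{nul} Thus $X^{\vee}$ has the same vertices as $X$, and an edge of $X^{\vee}$ is a span
\[
x_{00}\xleftarrow{\ f\ }x_{01}\xrightarrow{\ g\ }x_{11}
\]
in which $f$ is $p$-cartesian and $g$ lies in a fiber of $p$. We denote this edge by $(f,g)$.

This is exactly the simplicial set of \cite[Df.~3.5 and 3.8]{BGN}. The definition there also asks that the squares with corners $x_{ij},x_{kj},x_{i\ell},x_{k\ell}$ be pullbacks. That is automatic: two opposite sides of such a square are $p$-cartesian, and its image in $S$ is a pullback (\ref{rec:edges}).
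\end{nul}

The construction commutes with base change. Hence the fiber of $p^{\vee}$ over a vertex $t$ is the dual of $X_t\to\D^0$, and we may write $X_t^{\vee}$ for either. Precomposition with $\pi$ defines a map
\[
e\colon X_t\to X_t^{\vee},
\]
natural in $X$, which takes an edge $g$ to $(\id,g)$. Here are the two facts we need.

\begin{prp}\label{prp:fibers} For every vertex $t$ of $S$, the map $e\colon X_t\to X_t^{\vee}$ is an equivalence of $\infty$-categories.
\end{prp}

\begin{prp}\label{prp:cocart} The map $p^{\vee}$ is a cocartesian fibration. Its cocartesian edges are the spans $(f,g)$ in which $g$ is an equivalence.
\end{prp}

A map $\phi\colon X\to X'$ over $S$ that preserves cartesian edges induces a map $\phi^{\vee}$ by composition. By these propositions, $\phi^{\vee}$ preserves cocartesian edges, and it is a fiberwise equivalence if $\phi$ is. So $(-)^{\vee}$ descends to a functor $\Cart\to\Cocart$ (\ref{rec:localize}), and likewise in the other direction. We write $s$ for both straightening equivalences (\ref{rec:straighten}).

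\begin{thm}[{\cite[Th.~1.7]{BGN}}]\label{thm:main} The functors $p\mapsto p^{\vee}$ and $q\mapsto q^{\vee}$ are mutually inverse equivalences between $\Cart$ and $\Cocart$, and the following diagram commutes up to a canonical homotopy.
\[
\begin{tikzcd}[column sep=small]
\Cart\ar[rr,leftrightarrow,"(-)^{\vee}"]\ar[dr,"s"']\ar[ddd,leftrightarrow,"\op"']
&&\Cocart\ar[dl,"s"]\ar[ddd,leftrightarrow,"\op"]\\
&\Fun(S^{\op},\Cat)\ar[d,leftrightarrow,"\op\circ-"]&\\
&\Fun(S^{\op},\Cat)&\\
\Cocart\ar[rr,leftrightarrow,"(-)^{\vee}"']\ar[ur,"s"]&&\Cart\ar[ul,"s"']
\end{tikzcd}
\]
\end{thm}

\begin{nul} The idea of the proof is as follows. The straightening of $X$ takes $t$ to the $\infty$-category of cartesian functors $S_{/t}\to X$, and the straightening of $X^{\vee}$ takes $t$ to the $\infty$-category of cocartesian functors $(S_{/t})^{\op}\to X^{\vee}$. A functor of the first kind gives one of the second kind, if each cartesian edge $f$ is read as the span $(f,\id)$. This rule makes sense for any right fibration in place of $S_{/t}$, so it is natural in $t$. To see that it is an equivalence we may fix $t$ and evaluate at $\id_t$, and then it becomes $e$.
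\end{nul}

%----------------------------------------------------------------------%

\section{The comparison map}\label{sect:comparison}

We postpone the proofs of Pr.~\ref{prp:fibers} and Pr.~\ref{prp:cocart}, which do not depend on this section, and deduce the theorem first. We may assume that $S$ is small. If it is not, we work in a larger universe and then restrict to fibrations with essentially small fibers, a class that the dual preserves by Pr.~\ref{prp:fibers}.

\begin{ntn} The letter $C$ will denote a small $\infty$-category, $P$ a right fibration over $S$, and $Y$ a cocartesian fibration over $S^{\op}$. Then $C\times P$ is a cartesian fibration over $S$, and $C\times P^{\op}$ is a cocartesian fibration over $S^{\op}$. In each case an edge is (co)cartesian exactly when its image in $C$ is an equivalence. Mapping spaces between fibrations are formed in $\Cart$ or $\Cocart$.

Let $t\mapsto h_t$ be the Yoneda embedding of $S$, and put $P(t)=s^{-1}(h_t)$. This is a functor from $S$ to right fibrations over $S$, and $P(t)\simeq S_{/t}$ for each $t$.
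\end{ntn}

\begin{lem}[Fibered Yoneda lemma]\label{lem:yoneda} There are equivalences
\begin{align*}
\Map(C\times P(t),X)&\simeq\Map(C,s(X)(t)),\\
\Map(C\times P(t)^{\op},Y)&\simeq\Map(C,s(Y)(t)),
\end{align*}
natural in $C$, $t$, $X$ and $Y$. Moreover, for each $t$, restriction to $C\times\{\id_t\}$ gives equivalences
\[
\Map(C\times S_{/t},X)\to\Map(C,X_t),\qquad
\Map(C\times(S_{/t})^{\op},Y)\to\Map(C,Y_t).
\]
\end{lem}

\begin{proof} The equivalence $s$ preserves products and takes $C\times S$ to the constant functor at $C$. Therefore
\begin{align*}
\Map(C\times P(t),X)&\simeq\Map(C\times h_t,s(X))\\
&\simeq\Map\bigl(h_t,\Map(C,s(X)(-))\bigr)\simeq\Map(C,s(X)(t)),
\end{align*}
where the last step is the Yoneda lemma. That step is evaluation at $\id_t$, which gives the claim about restriction; this claim is also \cite[Lm.~4.7]{GHN}. The statements for $Y$ are those for $C^{\op}$ and $Y^{\op}$, since $s(Y)=\op\circ s(Y^{\op})$.
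\end{proof}

\begin{cnstr}\label{cnstr:theta} An $n$-simplex of $C\times P^{\op}$ is a pair of maps $c\colon\D^n\to C$ and $z\colon(\D^n)^{\op}\to P$. The restriction of $c\times z$ to $Q(\D^n)$ is an $n$-simplex of $(C\times P)^{\vee}$. This defines a map
\[
\mu\colon C\times P^{\op}\to(C\times P)^{\vee}
\]
over $S^{\op}$, strictly natural in $C$ and $P$. It takes an edge $(c,z)$ to a span whose right leg is $(c,\id)$, so it preserves cocartesian edges by Pr.~\ref{prp:cocart}. By \ref{rec:localize}, $\mu$ is a natural transformation of functors of $\infty$-categories. We obtain a map
\[
\theta\colon\Map(C\times P,X)\to\Map(C\times P^{\op},X^{\vee}),\qquad\phi\mapsto\phi^{\vee}\circ\mu,
\]
natural in $C$, $P$ and $X$.
\end{cnstr}

\begin{proof}[Proof of Th.~\ref{thm:main}] Fix $t$ and take $P=S_{/t}$. On $C\times\{\id_t\}$ the maps $\mu$ and $e$ agree, since both take a simplex $c$ to $(c\circ\pi,\id_t)$. As $e$ is a natural transformation, the square
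\[
\begin{tikzcd}
\Map(C\times S_{/t},X)\ar[r,"\theta"]\ar[d]&\Map(C\times(S_{/t})^{\op},X^{\vee})\ar[d]\\
\Map(C,X_t)\ar[r,"e\circ-"']&\Map(C,X_t^{\vee})
\end{tikzcd}
\]
commutes up to homotopy. The vertical restriction maps are equivalences by Lm.~\ref{lem:yoneda}, and the bottom map is an equivalence by Pr.~\ref{prp:fibers}. Hence $\theta$ is an equivalence for $P=S_{/t}$, and so also for $P=P(t)$.

Combining $\theta$ with Lm.~\ref{lem:yoneda}, we get an equivalence
\[
\Map(C,s(X)(t))\simeq\Map(C,s(X^{\vee})(t))
\]
of functors of $(C,t,X)\in\Cat^{\op}\times S^{\op}\times\Cart$. The Yoneda embedding of $\Cat$ is fully faithful, so this comes from an equivalence
\[
\alpha\colon s\simeq s\circ(-)^{\vee}
\]
of functors $\Cart\to\Fun(S^{\op},\Cat)$, determined by $\theta$ up to a contractible space of choices. This is the canonical homotopy.

The rest is formal. Conjugating $\alpha$ by $\op$ gives an equivalence
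\[
s(Y)=\op\circ s(Y^{\op})\simeq\op\circ s((Y^{\op})^{\vee})\simeq s(Y^{\vee}),
\]
natural in $Y$. Thus both duals commute with the equivalences $s$, and so they are mutually inverse equivalences. The two side faces of the diagram commute by the definition of $s$ on cocartesian fibrations, and the outer square commutes by the definition of $q^{\vee}$. Finally, the lower triangle, together with its homotopy, is the transport of the upper one along the vertical equivalences. So the diagram commutes as a whole.
\end{proof}

%----------------------------------------------------------------------%

\section{The fibers of the dual}\label{sect:fibers}

The computation of the fibers is the usual comparison of a simplicial set with its edgewise subdivision, carried out with markings.

\begin{proof}[Proof of Pr.~\ref{prp:fibers}] Put $C=X_t$. For a simplicial set $K$, let $Q^+(K)$ be $Q(K)$ marked by the images of the marked edges of $Q(\D^n)$ under all simplices $\D^n\to K$. The functor $Q^+$ preserves colimits and monomorphisms, and its right adjoint takes $C^{\natural}$ to $C^{\vee}$. The map $e$ is induced by the natural transformation $\pi\colon Q^+(K)\to K^{\flat}$.

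We claim that $\pi$ is a weak equivalence of marked simplicial sets. For $K=\D^n$ it has the section $i\mapsto in$, and the marked edges $in\to ij$ define a homotopy
\[
Q^+(\D^n)\times(\D^1)^{\sharp}\to Q^+(\D^n)
\]
from the other composite to the identity. The claim for general $K$ follows by induction on skeleta, since both functors preserve colimits and cofibrations and every object is cofibrant.

The functor $(-)^{\flat}$ is left Quillen for the Joyal model structure (\ref{rec:marked}), so by the claim $Q^+$ is too. In particular $C^{\vee}$ is an $\infty$-category. On morphisms in the homotopy categories, composition with $e$ is the bijection
\[
[K,C]\cong[K^{\flat},C^{\natural}]\xrightarrow{\ \pi^*\ }[Q^+(K),C^{\natural}]\cong[K,C^{\vee}].
\]
This holds for every $K$, so $e$ is an equivalence.
\end{proof}

%----------------------------------------------------------------------%

\section{Horns in the dual}\label{sect:horns}

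To fill a horn in $X^{\vee}$ is to extend a map from $Q(\Lambda^n_k)$ to $Q(\D^n)$. We do this one rectangle at a time. For $\Lambda^2_1$ there will be three steps: form a pullback, compose the left legs, and compose the right legs.

\begin{ntn} For an interval $E\subset[0,n]$ of integers and $a\in E$, let $\Lambda^E_a\subset\D^E$ consist of the simplices whose vertex set does not contain $E\setminus\{a\}$. This is the usual horn, and it is empty if $E=\{a\}$. For $0\leq m\leq n$, the $m$-th \textbf{\emph{rectangle}} is
\[
R_m=\D^{[0,m]}\times(\D^{[m,n]})^{\op}\subset Q(\D^n).
\]
\end{ntn}

\begin{lem}\label{lem:rectangles} The rectangles cover $Q(\D^n)$. Fix $0\leq k<n$, and list them in the order
\[
R_k,\ R_{k-1},\ \dots,\ R_0,\ R_{k+1},\ \dots,\ R_n.
\]
Then $R_m$ meets the union of $Q(\Lambda^n_k)$ and the earlier rectangles in
\[
R'_m=\Bigl(\Lambda^{[0,m]}_a\times(\D^{[m,n]})^{\op}\Bigr)\cup\Bigl(\D^{[0,m]}\times(\Lambda^{[m,n]}_b)^{\op}\Bigr),
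\]
where $a=\min(k,m)$ and $b=\max(k,m)$.
\end{lem}

\begin{proof} A simplex of $Q(\D^n)$ is a sequence $i_0\leq\dots\leq i_r\leq j_r\leq\dots\leq j_0$. Put $I=\{i_0,\dots,i_r\}$ and $J=\{j_0,\dots,j_r\}$. The simplex lies in $R_m$ exactly when $\max I\leq m\leq\min J$, so the rectangles cover.

Suppose that it lies in $R_m$. It lies outside $Q(\Lambda^n_k)$ exactly when $I\cup J$ contains $[0,n]\setminus\{k\}$. The condition that it lie in no earlier rectangle is vacuous if $m=k$, says $m\in J$ if $m<k$, and says $m\in I$ if $m>k$. Since $I\subset[0,m]$ and $J\subset[m,n]$, in all three cases the two conditions together say that
\[
I\supset[0,m]\setminus\{a\}\quad\text{and}\quad J\supset[m,n]\setminus\{b\}.
\]
This is the condition that the simplex lie outside $R'_m$.
\end{proof}

\begin{proof}[Proof of Pr.~\ref{prp:cocart}] Let $n\geq2$ and $0\leq k<n$, and consider a horn $\Lambda^n_k\to X^{\vee}$ lying over an $n$-simplex $\sigma$ of $S^{\op}$. If $k=0$, assume that its initial edge is a span $(f,g)$ with $g$ an equivalence. The horn is a map $x\colon Q(\Lambda^n_k)\to X$ over $\sigma\circ\rho$ that takes marked edges to $p$-cartesian edges. We extend $x$, keeping these properties, along the inclusions $R'_m\subset R_m$ in the order of Lm.~\ref{lem:rectangles}.

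If $m<n$, then $b<n$, so $(\Lambda^{[m,n]}_b)^{\op}\subset(\D^{[m,n]})^{\op}$ is right anodyne. The marked edges of $R_m$ are those of $(\D^{[0,m]})^{\flat}\times((\D^{[m,n]})^{\op})^{\sharp}$. So the extension exists, by the lifting property against \eqref{eq:box}.

The last inclusion $R'_n\subset R_n$ is $\Lambda^n_k\times\{n\}\subset\D^n\times\{n\}$. Here only degenerate edges are marked, and we have to fill a horn in the $\infty$-category $X_{\sigma(n)}$. If $k>0$, the horn is inner. If $k=0$, consider the square
\[
\begin{tikzcd}
x_{0n}\ar[r]\ar[d]&x_{1n}\ar[d]\\
x_{01}\ar[r,"g"']&x_{11},
\end{tikzcd}
\]
which has already been defined as part of $R_1$. Its vertical edges and $g$ are $p$-cartesian, so its top edge is $p$-cartesian and hence an equivalence of $X_{\sigma(n)}$. This is the initial edge of our horn, so the horn can again be filled (\ref{rec:edges}).

We have shown that $p^{\vee}$ is an inner fibration and that $(f,g)$ is $p^{\vee}$-cocartesian whenever $g$ is an equivalence. For a vertex $v$ of $X$, any edge $t\to p(v)$ of $S$ has a $p$-cartesian lift $f$ with target $v$, and then $(f,\id)$ is a $p^{\vee}$-cocartesian lift with source $v$. So $p^{\vee}$ is a cocartesian fibration.

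Conversely, suppose that $(f,g)$ is $p^{\vee}$-cocartesian. The map $Q(\D^2)\to Q(\D^1)$ that takes $00$ to $00$, $22$ to $11$, and all other vertices to $01$ exhibits $(f,g)$ as the composite of $(f,\id)$ followed by $(\id,g)=e(g)$. So $e(g)$ is $p^{\vee}$-cocartesian, and hence an equivalence in its fiber. By Pr.~\ref{prp:fibers}, $g$ is an equivalence.
\end{proof}

%----------------------------------------------------------------------%

\appendix

\section{Background on fibrations}\label{sect:recall}

These are the standard results used above. As before, $p\colon X\to S$ is a cartesian fibration; the dual statements hold for cocartesian fibrations.

\begin{nul}\label{rec:edges} An edge is cartesian for an inner fibration exactly when, for all $n\geq2$, every lifting problem for $\Lambda^n_n\subset\D^n$ with that final edge has a solution \cite[Rk.~2.4.1.4]{HTT}. An edge of a fiber $X_t$ is $p$-cartesian exactly when it is an equivalence of $X_t$ \cite[Pr.~2.4.1.3 and 2.4.1.5]{HTT}. If $v$ is $p$-cartesian, then a composite $v\circ u$ is $p$-cartesian exactly when $u$ is \cite[Pr.~2.4.1.7]{HTT}. In an $\infty$-category, a horn $\Lambda^n_0$ with $n\geq 2$ can be filled if its initial edge is an equivalence \cite[Pr.~1.2.4.3]{HTT}. Finally, by the mapping space criterion \cite[Pr.~2.4.4.3]{HTT}, a square in $X$ with two opposite sides $p$-cartesian is a pullback if its image in $S$ is.
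\end{nul}

\begin{nul}\label{rec:marked} We write $K^{\flat}$ for $K$ with only the degenerate edges marked, $K^{\sharp}$ for $K$ with all edges marked, and $X^{\natural}$ for $X$ with the $p$-cartesian edges marked. For an $\infty$-category $C$, the marked edges of $C^{\natural}$ are the equivalences.

If $A'\subset A$ is any inclusion and $B'\subset B$ is right anodyne, then
\begin{equation}\label{eq:box}
\bigl((A')^{\flat}\times B^{\sharp}\bigr)\cup\bigl(A^{\flat}\times(B')^{\sharp}\bigr)\subset A^{\flat}\times B^{\sharp}
\end{equation}
is marked anodyne \cite[Df.~3.1.1.1, Cor.~3.1.1.7, Pr.~3.1.2.3]{HTT}. Hence $X^{\natural}\to S^{\sharp}$ has the right lifting property against it \cite[Pr.~3.1.1.6]{HTT}.

Marked simplicial sets form a simplicial model category, with cylinder $-\times(\D^1)^{\sharp}$, whose cofibrations are the monomorphisms and whose fibrant objects are the $C^{\natural}$ \cite[\S\S 3.1.3--3.1.4]{HTT}. The functor $(-)^{\flat}$ is a left Quillen functor into it from the Joyal model structure \cite[Th.~3.1.5.1]{HTT}.
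\end{nul}

\begin{nul}\label{rec:localize} Take the ordinary category of cartesian fibrations over $S$ and maps over $S$ that preserve cartesian edges. Its $\infty$-categorical localization at the fiberwise equivalences is $\Cart$, and localizing the right fibrations alone gives the full subcategory they span (\cite[\S\S 3.1.3--3.1.5]{HTT}, \cite[Th.~1.3.4.20]{HA}). The case $S=\D^0$ gives $\Cat$. Localization commutes with finite products. So strict functors of one or several such variables that preserve fiberwise equivalences descend to the $\infty$-categories, and so do strict natural transformations between them.
\end{nul}

\begin{nul}\label{rec:straighten} Straightening is an equivalence $s\colon\Cart\to\Fun(S^{\op},\Cat)$ \cite[Th.~3.2.0.1]{HTT}. It commutes with base change and is equivalent to the identity over a point \cite[Pr.~3.2.1.4 and 3.2.1.14]{HTT}. Thus $s(X)(t)\simeq X_t$ for each $t$, naturally in $X$, and $s(C\times S)$ is the constant functor at $C$, naturally in $C$. The slice $S_{/t}$ straightens to the presheaf represented by $t$ \cite[\S 2.2.4]{HTT}. The straightening of a cocartesian fibration $Y\to S^{\op}$ is defined by $s(Y)=\op\circ s(Y^{\op})$; compare \cite[1.1]{BGN} and \cite[\S 1.2]{GHN}.
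\end{nul}

%----------------------------------------------------------------------%

\end{document}
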